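\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CG}{\mathcal{G}}

\begin{document}

\title[Barrier curves for bistable Lotka-Volterra waves]
{A short phase-plane proof of sign conditions for the speed of bistable Lotka-Volterra waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the conditions of Nakamura and Ogiwara for the
traveling wave of the strongly competitive Lotka-Volterra system to have negative
speed. The orbit of the wave is compared with a test curve in the $(U,V)$-plane at
a single point, where the integral of the difference of their squares is largest.
For a power curve, the comparison reduces the conditions to the convexity of one
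explicit function. Two other test curves show, in a few lines each, that the faster
diffuser wins in the symmetric case and that the winner is independent of diffusion
and growth rates when one competition coefficient is at least the square of the other.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

When neither of two competing species can grow from low density in territory held by
the other, the outcome of an invasion is decided at the interface between them. The
standard model for this situation is
\begin{equation}\label{LV}
\begin{cases}
U_t=U_{xx}+U(1-U-k_1V), \quad & x\in\BR,\ t>0,\\
V_t=dV_{xx}+rV(1-k_2U-V), & x\in\BR,\ t>0.
\end{cases}
\end{equation}
Here $U,V$ are the densities, and $d,r>0$ are the diffusion and growth rates of $V$
relative to $U$. The competition coefficients always satisfy $k_1>1$ and $k_2>1$.

The interface is described by a traveling wave $(U,V)=(\Phi,\Psi)(x+ct)$, where
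\begin{equation}\label{TW}
\begin{cases}
\Phi''-c\Phi'+\Phi(1-\Phi-k_1\Psi)=0, & z\in\BR,\\
d\Psi''-c\Psi'+r\Psi(1-k_2\Phi-\Psi)=0, & z\in\BR,\\
\Phi'>0>\Psi', & z\in\BR,\\
(\Phi,\Psi)(-\infty)=(0,1),\quad (\Phi,\Psi)(\infty)=(1,0).
\end{cases}
\end{equation}
It is classical \cite{Ga82,Ka95,KF96} that \emph{there is exactly one number
$c=c(d,r,k_1,k_2)$ for which \eqref{TW} has a $C^2$ solution}. This is the only result
from the literature that our proofs use. The species $V$ advances if $c<0$ and
retreats if $c>0$.

Kan-on \cite{Ka95} showed that $c$ decreases in $k_1$ and increases in $k_2$.
Conditions fixing its sign have been obtained from exact solutions \cite{RM01},
integral identities \cite{GL13}, singular limits \cite{ADD10,GN15}, comparison
functions \cite{MHO19} and a minimax characterization of zero speed \cite{CCW23}.
Nakamura and Ogiwara \cite[Theorem 3.1]{NO} found the explicit conditions
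\eqref{N1} and \eqref{N2} below. Their proof builds a stationary supersolution from the
front of an auxiliary scalar equation and checks two differential inequalities. A
parabolic comparison with a perturbed wave then gives $c\leq0$, and Kan-on's
monotonicity theorem makes the inequality strict.

More recently, Ma, Xiao and Zhou \cite{MXZ1} and Kenne \cite{Ke2} proved that, for fixed
$k_2$, the speed vanishes on a curve $k_1=K(d/r)$, where $K$ decreases strictly from
$k_2^2$ to $\sqrt{k_2}$ and $K(1)=k_2$. A representation of the threshold as a limit of
iterated Gaussian integrals is given in \cite{MXZ2}. These results do not provide an
explicit bound on $d/r$ when $\sqrt{k_2}<k_1<k_2$, and we know of no proof of the whole of
\cite[Theorem 3.1]{NO} other than the original one.

The aim of this paper is to prove that theorem by one-variable calculus. We need no
parabolic comparison, no auxiliary front, no asymptotics of the profile, and no
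continuity or monotonicity of $c$ in the parameters. Our tool is a comparison
principle for curves in the $(U,V)$-plane. Its closest antecedent is
\cite[Section 4]{MXZ1}, where the orbits of two standing waves are compared at a
crossing point. That point is found through endpoint asymptotics, analyticity and a
summation over all crossings. We observe that it can be taken to be a maximum point
of one integral. This removes those three steps, and it allows a wave of nonzero
speed to be compared with a curve that solves no equation.

The comparison principle is proved in Section \ref{S:barrier} and applied there to a
power curve taken from \cite{NO}. Section \ref{S:sign} deduces the theorem of Nakamura
and Ogiwara (Theorem \ref{thm:main}). Sections \ref{S:sym} and \ref{S:asym} are not needed
for that proof. They give short proofs of the other three theorems of \cite{NO}, in
the sharp forms obtained in \cite{Ke1,Ke2,MXZ1}.

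\section{Construction of barrier curves}\label{S:barrier}

Let $\CG$ be the set of continuous nonincreasing functions $g$ on $[0,1]$ with $g(0)=1$ and
$g(1)=0$ that are $C^1$ on the interval where $0<g<1$. For $g\in\CG$, put
\begin{align*}
A_g(u)&:=\int_0^u s\,\{s-1+k_1g(s)\}\,ds,\\
B_g(u)&:=\frac{g(u)^3}{3}-\frac{g(u)^2}{2}
+\frac{k_2}{2}\left\{u\,g(u)^2+\int_u^1g(s)^2\,ds\right\}.
\end{align*}
Then
\begin{equation}\label{dB}
B_g(1)=0,\qquad B_g'=g\,(g-1+k_2u)\,g'\quad\mbox{where } 0<g<1.
\end{equation}

The \emph{orbit} of the wave is the function $h\in\CG$ defined by $\Psi=h(\Phi)$. It satisfies
$0<h<1$ on $(0,1)$. The derivatives $\Phi',\Psi'$ are integrable by monotonicity, and they are
uniformly continuous, as one sees by integrating the equations once. Hence they vanish at
$\pm\infty$. Multiplying the equations in \eqref{TW} by $\Phi'$ and $\Psi'$, respectively,
and integrating, we obtain
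\begin{equation}\label{energy}
\frac12\Phi'(z)^2=A_h(\Phi(z))+c\int_{-\infty}^z(\Phi')^2,\qquad
\frac{d}{2r}\Psi'(z)^2=B_h(\Phi(z))-\frac cr\int_z^\infty(\Psi')^2.
\end{equation}
In particular (compare \cite{GL13}),
\begin{equation}\label{ends}
A_h(1)=-c\int_\BR(\Phi')^2,\qquad B_h(0)=\frac cr\int_\BR(\Psi')^2.
\end{equation}

We call $g\in\CG$ a \emph{barrier} if
\begin{equation}\label{barrier}
A_g(1)\geq0,\qquad B_g(0)\leq0,\qquad
B_g\leq\frac dr\,(g')^2A_g\quad\mbox{where } 0<g<1.
\end{equation}
A barrier is \emph{strict} if one of the first two inequalities is strict, or if the third is
strict at some point.

\begin{proposition}\label{prop:comparison}
If there is a strict barrier, then $c<0$.
\end{proposition}

\begin{proof}
Let $g$ be a strict barrier and suppose that $c\geq0$. Then $g\neq h$. Indeed, if $h$ is a
barrier, then \eqref{ends} gives $c=0$, and \eqref{energy} and \eqref{ends} give equality
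throughout \eqref{barrier}. Set
\[
F(u):=\int_0^us\,(h-g)\,ds,\qquad G(u):=\int_0^u(h^2-g^2)\,ds,
\]
so that $G\not\equiv0$. By the definitions,
\begin{equation}\label{diff}
A_h-A_g=k_1F,\qquad
B_h(u)-B_g(u)=\frac{k_2}{2}\{G(1)-G(u)\}\quad\mbox{if } h(u)=g(u).
\end{equation}
Since $h(0)=g(0)$, it follows from \eqref{ends} and \eqref{barrier} that $F(1)\leq0\leq G(1)$.

Let $u_0$ be the largest point at which $G$ attains its maximum on $[0,1]$. The function $G$ is
not constant on $[0,u_0]$, for otherwise $\max G=0\leq G(1)$, which gives $u_0=1$ and $G\equiv0$.
Now $F'=\rho\,G'$, where $\rho(s):=s/(h(s)+g(s))$ is continuous and strictly increasing on
$[0,1)$ and $\rho(0)=0$. As $\rho\,|G'|\leq1$, Fubini's theorem gives
\begin{equation}\label{key}
F(u_0)=\int_0^{u_0}\{G(u_0)-G(t)\}\,d\rho(t)>0.
\end{equation}
Hence $0<u_0<1$, and $G(u_0)>G(1)$ by the choice of $u_0$.

At this interior maximum, $G'=0$ gives $g(u_0)=h(u_0)\in(0,1)$, and then $G''\leq0$ gives
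$h'(u_0)\leq g'(u_0)\leq0$. By \eqref{diff}, we have $A_g(u_0)<A_h(u_0)$ and $B_h(u_0)<B_g(u_0)$.
We use \eqref{energy} at the point where $\Phi=u_0$. Since $c\geq0$ and $\Psi'=h'\Phi'$, we find there
\[
\frac dr(g')^2A_g\leq\frac dr(g')^2A_h\leq\frac{d}{2r}(g')^2(\Phi')^2
\leq\frac{d}{2r}(\Psi')^2\leq B_h<B_g.
\]
This contradicts \eqref{barrier}.
\end{proof}

The functions $F$ and $G$, the monotone weight relating them and the final comparison of slopes
appear, for two standing waves, in \cite[Section 4]{MXZ1}. The new steps are the choice of $u_0$,
the identity \eqref{key}, and the extension to barriers and to $c\neq0$.

We now test the curve $U=(1-V)^p$, which is the one traced by the supersolution of
\cite[Proposition 2.1]{NO}. The variable $\tau$ below is also borrowed from there.

\begin{proposition}\label{prop:power}
Let $p>1$ satisfy $(p+1)(p+2)\geq6k_2$, and set
\[
\ell:=\frac{3k_1}{2p+1},\qquad
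\theta:=\frac{6p^2(k_2-1)}{(p-1)(p+4)}\cdot\frac rd .
\]
Then $c<0$ provided that
\[
{\rm (a)}\enskip \ell>1,\qquad
{\rm (b)}\enskip \theta\leq k_1-1,\qquad
{\rm (c)}\enskip \theta\leq\frac{p(5\ell-3)}{p+4}.
\]
\end{proposition}

\begin{proof}
Take $g(u)=1-s$, where $s=u^{1/p}$. Put $\kappa:=(p+1)(p+2)/6$ and
$\lambda:=(k_2-1)/(\kappa-1)\in(0,1]$. Then $\theta=\lambda p^2r/d$, and
$\lambda(\kappa t^p-t)-(k_2t^p-t)=(1-\lambda)(t-t^p)\geq0$ for $0\leq t\leq1$. Using \eqref{dB} for $B_g$, we get
\begin{align*}
A_g&=\frac{s^{2p}}{6}\left\{(2p+1)\ell-3-2p\ell s+2s^p\right\},\\
B_g&=\int_s^1(1-t)(k_2t^p-t)\,dt\leq\lambda\int_s^1(1-t)(\kappa t^p-t)\,dt\\
&\hphantom{{}=\int_s^1(1-t)(k_2t^p-t)\,dt}
=\frac{\lambda s^2}{6}\left\{3-2s-(p+2)s^{p-1}+(p+1)s^p\right\}.
\end{align*}
Thus $A_g(1)=(\ell-1)/6>0$ and $B_g(0)\leq0$. Since $g'=-s^{1-p}/p$, we have
\[
\frac dr(g')^2A_g-B_g\geq\frac{\lambda s^{p+2}}{6\theta}\,M(1/s)\qquad(0<s<1),
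\]
where
\[
M(\tau):=\{(2p+1)\ell-3-3\theta\}\tau^p-2(p\ell-\theta)\tau^{p-1}+(p+2)\theta\tau+2-(p+1)\theta.
\]
By (a), $M(1)=\ell-1$ and $M'(1)=3p(\ell-1)$ are positive. By (b) and (c),
\[
M''(\tau)=(p-1)\tau^{p-3}\left\{3p(k_1-1-\theta)(\tau-1)+p(5\ell-3)-(p+4)\theta\right\}\geq0
\]
for $\tau\geq1$. Hence $M>0$ on $[1,\infty)$. So $g$ is a strict barrier, and Proposition
\ref{prop:comparison} applies.
\end{proof}

\begin{remark}
If $(\Phi,\Psi)$ solves \eqref{TW}, then $(\Psi,\Phi)(-\sqrt{d/r}\,z)$ solves the same problem
with parameters $(1/d,1/r,k_2,k_1)$ and speed $-c/\sqrt{dr}$. This gives the well-known relation
\begin{equation}\label{exchange}
c(d,r,k_1,k_2)=-\sqrt{dr}\;c(1/d,1/r,k_2,k_1),
\end{equation}
which turns each condition for negative speed into one for positive speed.
\end{remark}

\section{Explicit conditions for negative propagation speed}\label{S:sign}

Write
\[
m=m(k_2):=\frac{\sqrt{24k_2+1}-3}{2}.
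\]
Thus $(m+1)(m+2)=6k_2$. In particular, $m>1$, and $m\leq2$ exactly when $k_2\leq2$.

\begin{theorem}[{\cite[Theorem 3.1]{NO}}]\label{thm:main}
Each of the following conditions implies $c<0$:
\begin{align}
&k_1\geq m,\quad
\frac dr>
\begin{cases}
\dfrac{6k_1^2(k_2-1)}{(k_1-1)^2(k_1+4)} & (k_1<2),\\[9pt]
\dfrac{4(k_2-1)}{k_1-1} & (k_2\leq2\leq k_1),\\[9pt]
\dfrac{2k_2m}{2k_1-m} & (k_2>2);
\end{cases}\tag{N1}\label{N1}\\[4pt]
&1<k_1<m,\quad
\frac{m(k_2-1)}{m-k_1}>\frac dr>
\begin{cases}
\dfrac{m^2}{k_1-1} & (k_2\leq2),\\[9pt]
\dfrac{2k_2m}{2k_1-m} & (k_2>2).
\end{cases}\tag{N2}\label{N2}
\end{align}
In the last line the denominator $2k_1-m$ is understood to be positive
{\rm(}see Remark {\rm\ref{rem:denominator})}.
\end{theorem}

\begin{proof}
As in \cite{NO}, take $p=k_1$ in the first line of \eqref{N1}, $p=2$ in the second, and $p=m$ in
all other cases. Then $p\geq m$, and we check (a)--(c) of Proposition \ref{prop:power}. Note that
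$\theta=p^2r/d$ when $p=m$. Put
\[
\theta_1:=k_1-1,\qquad\theta_2:=\frac{p(5\ell-3)}{p+4},\qquad
\theta_3:=\frac{3p(2k_1-p)}{(p+1)(p+2)}.
\]
In every case, the assumed lower bound on $d/r$ reads $\theta<\theta_1$ if $p\leq2$, and
$\theta<\theta_3$ if $p>2$. Substituting $3k_1=(2p+1)\ell$, we find
\[
\theta_1-\theta_2=\frac{2D}{3},\qquad
\theta_2-\theta_3=\frac{pD}{(p+1)(p+2)},\qquad
D:=\frac{(p-2)\{(p-1)\ell+3\}}{p+4}.
\]
So $\theta_1\leq\theta_2$ if $p\leq2$, and $\theta_3<\theta_2<\theta_1$ if $p>2$. This proves (b) and (c).

Under \eqref{N1} we have $k_1\geq p>1$, which gives (a). Under \eqref{N2}, the upper bound on $d/r$
and (c) give
\[
\frac{6p(p-k_1)}{(p-1)(p+4)}<\theta\leq\frac{p(5\ell-3)}{p+4}.
\]
Hence $6p-(4p+2)\ell<(p-1)(5\ell-3)$, that is, $(9p-3)(\ell-1)>0$. So (a) holds again.
\end{proof}

\begin{remark}\label{rem:denominator}
The requirement $2k_1>m$ is not displayed in the statement in \cite{NO}, but it is part of
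condition (c) of \cite[Proposition 2.1]{NO}, on which that statement rests. It cannot be omitted.
For $k_1=2$, $k_2=12$ and $d=r$ we have $m=7$, and \eqref{N2} holds formally with a negative lower
bound, whereas $c>0$ by Theorem \ref{thm:asym} below.
\end{remark}

\begin{remark}
The upper bound on $d/r$ in \eqref{N2} was used only to obtain (a). It can therefore be replaced by
the weaker condition $3k_1>2m+1$. At $(k_1,k_2,d/r)=(5/3,2,6)$ and $p=2$, equality holds in (a)--(c), and
the conclusion fails: $(\Phi,\Psi)=(\sigma^2,1-\sigma)$ with $\sigma(z)=(1+e^{-z/\sqrt6})^{-1}$ solves
\eqref{TW} with $c=0$ (compare the exact solutions in \cite{RM01}).
\end{remark}

\section{Equal competition coefficients case}\label{S:sym}

For $r=1$ and $k_1=k_2$, the computations reviewed by Girardin \cite{Gi19} indicated that $c<0$
whenever $d>1$. The main steps towards this statement were the following.
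\begin{itemize}
\item[(i)] Alzahrani, Davidson and Dodds \cite{ADD10} treated large $d$, and Girardin and Nadin
\cite{GN15} treated large $k_1=k_2$.
\item[(ii)] Nakamura and Ogiwara \cite[Theorem 4.1]{NO} obtained an explicit unbounded part of the
region $d>1$ by specializing Theorem \ref{thm:main}.
\item[(iii)] Kenne \cite{Ke1} and Ma, Xiao and Zhou \cite{MXZ1} proved the full statement, by excluding
standing waves for $d\neq1$ and using the continuity of $c$.
\end{itemize}
It also follows from Proposition \ref{prop:comparison}, with the orbit of another wave as the barrier.
The same argument gives the monotonicity of the sign of $c$ in $d/r$, which was conjectured in
\cite{ADD12} and proved in \cite{MXZ1,Ke2}.

\begin{theorem}\label{thm:sym}
If $c(d_0,r_0,k_1,k_2)\leq0$ and $d/r>d_0/r_0$, then $c(d,r,k_1,k_2)<0$. In particular,
$c(d,r,k,k)$ has the sign of $r-d$ for every $k>1$.
\end{theorem}

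\begin{proof}
Let $(\Phi,\Psi)$ be the wave for $(d_0,r_0,k_1,k_2)$, and let $g$ be its orbit. The functions $A_g$ and
$B_g$ do not involve $d$ or $r$. By \eqref{ends} and \eqref{energy}, we have $A_g(1)\geq0\geq B_g(0)$ and
\[
B_g\leq\frac{d_0}{2r_0}(\Psi')^2<\frac{d}{2r}(g')^2(\Phi')^2\leq\frac dr(g')^2A_g
\quad\mbox{on }(0,1).
\]
Thus $g$ is a strict barrier for $(d,r,k_1,k_2)$, which proves the first assertion.

By \eqref{exchange}, $c(1,1,k,k)=0$, and this standing wave solves \eqref{TW} whenever $d=r$. The first
assertion gives $c<0$ for $d>r$, and \eqref{exchange} then gives $c>0$ for $d<r$.
\end{proof}

\section{Sign of the speed for widely different competition coefficients}\label{S:asym}

The threshold $k_1=k_2^2$ was found in \cite{ADD10} in the limit $d\to0$, where the orbit of a standing
wave follows the nullclines $V=1-k_2U$ and $V=0$. In \cite[Theorem 5.1]{NO} it is shown that $c<0$ if
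$k_1>k_2^2$ and $d/r$ lies below an explicit bound. In \cite[Theorem 6.1]{NO} it is shown that $c<0$ for
all $d,r$ if $k_1$ is large, and that $c>0$ for all $d,r$ if $k_1$ is close to $1$. Both theorems are
contained in the following result of \cite{MXZ1,Ke2}. To prove it, we use the limiting orbit itself as
the barrier.

\begin{theorem}\label{thm:asym}
For all $d,r>0$, we have $c<0$ if $k_1\geq k_2^2$, and $c>0$ if $1<k_1\leq\sqrt{k_2}$.
\end{theorem}

\begin{proof}
Let $k_1\geq k_2^2$ and take $g(u)=\max\{1-k_2u,0\}$. Then $B_g=0$ on $[1/k_2,1]$, and hence $B_g\equiv0$ by
\eqref{dB}. Moreover, $A_g(1)=(k_1k_2^{-2}-1)/6\geq0$. For $0<u<1/k_2$,
\[
A_g(u)=u^2\left(\frac{k_1-1}{2}-\frac{k_1k_2-1}{3}\,u\right)
>\frac{u^2}{6}\left(k_1+\frac{2}{k_2}-3\right)\geq\frac{u^2(k_2-1)^2(k_2+2)}{6k_2}>0.
\]
So $g$ is a strict barrier for all $d,r>0$, and $c<0$. The second assertion follows from \eqref{exchange}.
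\end{proof}

\end{document}
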